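\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Kp}{\mathbf{Kp}}
\newcommand{\IKp}{\mathbf{IKp}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\Pro}{\mathbf{Pro}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\fn}{_{\mathrm f}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bl}{^{\bullet}}
\newcommand{\surj}{\twoheadrightarrow}

\title{The coexact completion of profinite Heyting algebras is profinite}
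\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ye has identified the ex/reg-completion of the dual category of profinite Heyting algebras with the K-topos of sheaves on finite Kripke frames. We determine which objects this completion adds. We classify the supercompact objects of the K-topos, and deduce that a finite frame carries only finitely many internal equivalence relations. Every equivalence relation on an image finite poset can be defined by quantifying over a single propositional variable, which is optimal. Finally, the coexact completion of profinite Heyting algebras is itself the category of profinite algebras of a variety with finitely many operations. The same holds for every variety of Heyting algebras whose profinite algebras form a coregular category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The paper \cite{Ye} relates profinite Heyting algebras to the topos used in \cite{GZ95,GZ} to prove uniform interpolation. Let $\Kp$ be the category of finite posets and open maps, and let the \emph{K-topos} $\K$ consist of the sheaves on $\Kp$ for jointly surjective families. The category $\Pro(\HA\fn)$ of profinite Heyting algebras is dual to the category $\IKp$ of image finite posets and open maps. The main theorem of \cite{Ye} says that $\IKp$ is a reflective subcategory of $\K$, closed under filtered colimits, coproducts and images, and that $\K$ is its ex/reg-completion. Dually, $\K\op$ is the \emph{coexact completion} of $\Pro(\HA\fn)$.

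So every sheaf is the quotient of an image finite poset by an equivalence relation. This leaves two questions. What are these equivalence relations? And is the coexact completion still a category of algebras of the kind we started with? The difficulty is that products in $\IKp$ are large: $P\times P$ is infinite already for the two-element chain.

Earlier work has mainly asked when equivalence relations are effective. Exactness fails for the dual of finitely presented Heyting algebras \cite{GZ}. In the profinite setting, \cite{DB} determines the logics above $\mathsf{S4}$ for which regularity or exactness holds, and \cite{ADB} gives a criterion for effectiveness in $\mathsf{S5}$. Closest to our questions is \cite{Ye2}, which presents $\K$ as the continuous actions of the endomorphism monoid of a Fra\"iss\'e limit, and observes that the failure of exactness reappears in the associated Galois theory. We answer both questions as follows.

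\begin{theorem*}[\ref{cells}, \ref{finite}, \ref{onevar}, \ref{main}, \ref{others}]
The completion $\IKp\hookrightarrow\K$ has the following properties.
\begin{itemize}
\item Up to isomorphism, the supercompact objects of $\K$ correspond bijectively to \emph{cell data} $(Y\surj Z\surj B,\ N\trianglelefteq G)$ formed from strictly smaller objects.
\item A finite poset carries only finitely many equivalence relations in $\IKp$, and hom-sets between quotients of finite posets are finite.
\item The functor $\sub(-\times\Omega^k):\K\op\to\Set$ is monadic iff $k\ge1$.
\item There is a variety $\mathbb V$ in a finite signature such that
\[ \K\op\simeq\Pro(\mathbb V\fn), \]
and the coexact completion $\Pro(\HA\fn)\to\Pro(\mathbb V\fn)$ is induced by a full embedding $\HA\fn\to\mathbb V\fn$ of finite algebras.
\end{itemize}
More generally, let $\mathbb H$ be any variety of Heyting algebras with $\Pro(\mathbb H\fn)$ coregular. Then the coexact completion of $\Pro(\mathbb H\fn)$ is the category of profinite algebras of a variety in a finite signature.
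\end{theorem*}

Coregularity is needed for the completion to be defined, so the last statement covers all possible cases. Three of the operations of $\mathbb V$ are chosen for a coding argument, and we do not claim that $\mathbb V$ has a finite equational basis.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:class} contains the classification, and Section~\ref{sec:finite} derives finiteness from it. Section~\ref{sec:one} proves the one-variable theorem. Section~\ref{sec:variety} constructs $\mathbb V$, and Section~\ref{sec:others} treats the other varieties of Heyting algebras.

\section{Finite objects in the K-topos}\label{sec:prelim}

Besides the theorem quoted above, we use from \cite{Ye} that $\IKp$ is closed under subobjects in $\K$. Subobjects of an image finite poset are its upsets, and a map of such posets is epic in $\K$ iff it is surjective. The letters $P,Q,S,T$ denote finite posets, all maps are maps in $\K$, and $\ker f$ is the kernel pair of $f$. We write $[u,v]$ for a map out of a coproduct.

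\begin{definition}[Finite and rooted objects]
A \emph{cover} of $X$ is an epi $P\to X$ from a finite poset. We call $X$ \emph{finite} if it has a cover, and its \emph{size} $\|X\|$ is the least cardinality of such a $P$. We call $X$ \emph{rooted} if $P$ can be taken to have a least element. A \emph{cell} of an object is a rooted subobject.
\end{definition}

Every object is the union of its cells. A cell contained in a union is contained in one of its members, as one sees by pulling back to a rooted cover. Hence the rooted objects are the supercompact ones, and $\sub X$ is the lattice of upsets of the poset $|X|$ of cells under reverse inclusion. An object is finite iff it has finitely many cells. Finite objects form a full subcategory $\K\fn$ closed under subobjects and finite colimits, and a proper subobject has smaller size. A rooted object $X$ has a largest proper subobject $\partial X$. The \emph{depth} of a cell is the largest cardinality of a chain of cells contained in it.

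A map $Q\to X$ lifts along any epi $X'\to X$ after precomposition with a cover of $Q$, which can be taken rooted if $Q$ is. Two covers $u,u'$ of the same object have a \emph{common refinement}: there are covers $q,q'$ with $uq=u'q'$.

A cover $x:P\to X$ with $P$ rooted is \emph{tight} if $x^{-1}(\partial X)=\partial P$; between posets these are the expansive maps of \cite{GZ}. Equivalently, $\partial P$ is saturated under $\ker x$. If $x$ is not tight, then $\partial P$ already covers $X$. Any cover $x$ of a rooted object restricts to a tight cover on $\up m$, for $m$ maximal outside $x^{-1}(\partial X)$. So covers of least cardinality of a rooted object are tight, and two tight covers have a common refinement with tight legs.

Let $T^+$ be $T$ with a new least element. The tight covers of $T^+$ are the maps $q^+:T'^+\to T^+$ induced by covers $q:T'\to T$. If $P$ is rooted and $S\in\{\partial P,P\}$, then a cover $u:T\to S$ extends to a cover
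\[ u\bl:T^+\to P \]
sending root to root. Every cover $T^+\to P$ has this form, and $(uq)\bl=u\bl q^+$.

\section{Equivalence relations on Kripke frames}\label{sec:class}

\subsection{The invariants of a map}

We first treat relations that are defined only on covers. The next lemma is analogous to the description of the open subgroups of the homeomorphism group of the Cantor space by a finite partition and a permutation group (cf.~\cite{Tr}).

\begin{lemma}\label{key}
Fix $S$. Suppose that for each $T$ we have an equivalence relation $\sim$ on the covers $T\to S$, with $u\sim v\Leftrightarrow uq\sim vq$ for all covers $q$ of $T$. Then there are a quotient $y:S\surj Y$ and a subgroup $G\le\Aut Y$, unique up to isomorphism, such that
\[ u\sim v\iff yv\in Gyu. \]
For arbitrary maps $a,a':T\to S$ and any cover $w$ of $S$,
\begin{equation}\label{ker}
ya=ya'\iff[w,a]\sim[w,a'].
\end{equation}
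\end{lemma}
\begin{proof}
Write $aEa'$ for the right side of \eqref{ker}. It does not depend on $w$, since $[w,a]=[1,a](w+1)$, and it is an equivalence relation. If $aEa'$ and $t:T'\to T$, then
\[ [1,a,at]\sim[1,a',a't]\sim[1,a,a't], \]
first by precomposition with a cover and then by taking $w=[1,a't]$. So $atEa't$. If $t_1,\dots,t_k$ are jointly surjective and $at_iEa't_i$, changing one summand at a time gives $[1,at_1,\dots,at_k]\sim[1,a't_1,\dots,a't_k]$, so $aEa'$. Thus $E$ is a subsheaf of $S\times S$. Let $y:S\to Y$ be its quotient.

If $u,v$ are covers with $yu=yv$, then $[u,u]\sim[u,v]\sim[v,v]$, so $u\sim v$. If $u\sim v$, then $[u,us]\sim[v,vs]$ for every map $s$ into $T$. By \eqref{ker} this gives $\ker yu=\ker yv$, so $yv=gyu$ for a unique $g\in\Aut Y$. Let $G$ be the set of automorphisms obtained in this way. Common refinements show that it is a group. Suppose $g\in G$ comes from $u\sim v$, and $u',v'$ are covers with $yv'=gyu'$. After a common refinement $u=u'$. Then $yv=yv'$, so $u'\sim v\sim v'$.

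For uniqueness, any pair $(y,G)$ as in the statement satisfies \eqref{ker}, since $yw=gyw$ forces $g=1$. This determines $y$. For any $g\in\Aut Y$, a common refinement of $gy$ and $y$ gives covers with $yv=gyu$, and $g\in G$ iff $u\sim v$.
\end{proof}

\begin{definition}[Invariants]
Let $x:P\to X$ with $P$ rooted, and let $S\in\{\partial P,P\}$. The \emph{invariant of $x$ at $S$} is the pair $(y:S\surj Y,G)$ such that, for covers $u,v:T\to S$,
\[ xu\bl=xv\bl\iff yv\in Gyu. \]
\end{definition}

By \eqref{ker}, $x|_S$ factors through $y$. The resulting map $Y\to X$ is $G$-invariant, since $xu\bl=xv\bl$ implies $xu=xv$.

\begin{lemma}\label{normal}
Let $(y,G)$ be the invariant of $x$ at $S$. If $u,v:T\to S$ are covers and $xv\bl=hxu\bl$ with $h\in\Aut X$, then $yv=gyu$ for some $g\in\Aut Y$ normalising $G$.
\end{lemma}
\begin{proof}
The maps $xu\bl$ and $xv\bl$ have the same kernel, and their invariants at $T$ are $(yu,G)$ and $(yv,G)$. Apply uniqueness in Lemma~\ref{key}.
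\end{proof}

\subsection{The classification}

\begin{definition}[Cell data]
A \emph{cell datum} consists of epis $Y\xrightarrow{z}Z\xrightarrow{b}B$ of finite objects and groups $N\trianglelefteq G\le\Aut Y$, such that $G$ preserves $\ker z$, and $zn=z$ and $bzg=bz$ for all $n\in N$, $g\in G$.
\end{definition}

Fix a rooted $P$, a cover $y:\partial P\to Y$, an epi $z:Y\to Z$ and a group $N\le\Aut Y$ with $zn=z$ for $n\in N$. Call $g\in\Aut Y$ \emph{admissible} if it normalises $N$ and descends to an automorphism of $Z$. For such $g$ and $u,v:Q\to P$, put $uR_gv$ when
\begin{enumerate}
\item $u^{-1}(\partial P)$ and $v^{-1}(\partial P)$ are the same upset $U$;
\item $zyv=zgyu$ on $U$;
\item for each maximal element $m$ of $Q\setminus U$, we have $yv\in Ngyu$ on $\partial\up m$.
\end{enumerate}
The element of $N$ in (3) may depend on $m$.

This defines a subsheaf $R_g\subseteq P\times P$. Indeed, let $q:Q'\to Q$. If $m'$ is maximal outside $q^{-1}U$, then $qm'$ is maximal outside $U$, and $q$ maps $\partial\up m'$ onto $\partial\up qm'$. If $m$ is maximal outside $U$, then any maximal point of $q^{-1}(m)$ is such an $m'$. So the conditions are stable under restriction and local. Clearly $R_1$ is reflexive, $R_{g^{-1}}$ is the converse of $R_g$, and $uR_gvR_{g'}w$ implies $uR_{g'g}w$.

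\begin{theorem}\label{class}
Let $P$ be rooted. The equivalence relations $E$ on $P$ for which $P\to P/E$ is tight correspond bijectively to isomorphism classes of cell data equipped with a cover $y:\partial P\to Y$, via
\begin{equation}\label{E}
E=\ker(bzy)\cup\bigcup_{g\in G}R_g.
\end{equation}
\end{theorem}
\begin{proof}
A map from a rooted poset to $P$ either lands in $\partial P$ or is a cover. The relation \eqref{E} is $\ker(bzy)$ on maps of the first kind and $\bigcup_g R_g$ on maps of the second kind, and it never relates the two kinds. So it is an equivalence relation with tight quotient.

We next recover the datum from $E$. By (3), the invariants at $\partial P$ of $P\to P/E$ and $P\to P/R_1$ are $(y,G)$ and $(y,N)$. The restrictions of $E$ and $R_1$ to $\partial P$ are $\ker(bzy)$ and $\ker(zy)$. It remains to recover $R_1$. For $a:T\to P$ put
\[ a^\sharp=[1,a]\bl:(P+T)^+\to P. \]
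If $a^\sharp R_ga'^\sharp$, then (3) at the root of the summand $P$ gives $g\in N$. The new root is not maximal outside $U$. Hence $a^\sharp Ea'^\sharp$ iff $aR_1a'$.

Now let $x:P\to X$ be any tight cover, with kernel $E$. Let $(c:P\to C,H)$ be the invariant of $x$ at $P$. Since $\ker c\subseteq E$, the cover $c$ is tight. Let $(y,N)$ be the invariant of $c$ at $\partial P$. Putting $Z=\partial C$ and $B=\partial X$, we get epis $z,b$ with $c=zy$ and $x=bzy$ on $\partial P$, and $zn=z$ for $n\in N$.

\emph{Step 1: if $u,v:T\to P$ are covers with $cu=cv$, then $cu\bl=cv\bl$.} Let $(c',H')$ be the invariant of $c$ at $P$. It suffices to show $\ker c\subseteq\ker c'$. By \eqref{ker},
\[ ca=ca'\iff xa^\sharp=xa'^\sharp,\qquad
c'a=c'a'\iff xa^{\sharp\sharp}=xa'^{\sharp\sharp}. \]
But $a^{\sharp\sharp}$ is $a^\sharp$ precomposed with the cover $(P+(P+T)^+)^+\to(P+T)^+$ that identifies the two copies of $P$ and the two new roots. This cover does not depend on $a$, so the two conditions agree.

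\emph{Step 2: $\ker c=R_1$.} If $cu=cv$, then (1) holds by tightness, and (2), (3) follow by restriction to $U$ and $\up m$. Conversely let $uR_1v$. We show $cu=cv$ on $\up p$ by induction on the depth of $p\in Q$. If $p\in U$, use (2). If $p$ is maximal outside $U$, use (3). Otherwise $u,v$ restrict to covers $\partial\up p\to P$, on which $cu=cv$ by induction, and Step 1 applies.

\emph{Step 3: the group $G$.} Let $G$ be the set of admissible $g$ with $R_g\subseteq E$; it contains $N$. An admissible $g$ lies in $G$ as soon as $R_g\cap E$ contains a pair of covers $(u,v)$. For if $u'R_gv'$, then after passing to a cover we have $u'=ut$ for some $t$, and so $u'\,E\,vt\,R_1\,v'$.

Each $R_g$ contains a pair of covers, namely $(s\bl,t\bl)$ for covers $s,t$ of $\partial P$ with $yt=gys$. For $g\in G$ this pair gives $bzg=bz$. For $g,g'\in G$, a common refinement gives covers $uR_gvR_{g'}w$, whence $g'g\in G$. Also $g^{-1}\in G$. So we have a cell datum, and $E$ contains the right side of \eqref{E}.

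For the other inclusion, let $u',v':Q\to P$ be $E$-related covers with $Q$ rooted. Precomposing with the map $Q^+\to Q$ that merges the roots gives $xu'^\bullet=xv'^\bullet$. So $cv'=hcu'$ for some $h\in H$. Restrict $u',v'$ to tight covers $u,v$ on some $\up m$. By Lemma~\ref{normal}, $yv=gyu$ on $\partial\up m$ with $g$ normalising $N$. Then $zg=hz$, so $g$ is admissible, $uR_gv$, and $g\in G$. After passing to a cover of $Q$ we have $u'=ut$, and then $cv'=hcut=cvt$. Thus $u'\,R_g\,vt\,R_1\,v'$, and $u'R_gv'$.
\end{proof}

\begin{corollary}\label{cells}
Isomorphism classes of rooted objects $X\in\K$ correspond bijectively to isomorphism classes of cell data. We have $\partial X\cong B$ and $\|X\|=\|Y\|+1$.
\end{corollary}
\begin{proof}
Replacing a tight cover $x$ by $xq^+$ replaces $y$ by $yq$ in \eqref{E} and keeps the datum. Two tight covers of $X$ have a common tight refinement, so the datum depends only on $X$. Any $Y$ has a cover, and two covers of $Y$ have a common refinement, so each datum comes from exactly one $X$. The size formula holds because covers of least cardinality are tight.
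\end{proof}

\begin{remark}[Arbitrary sheaves]
For $X\in\K$, let $X_n$ be the union of its cells of depth at most $n$. A cell $D$ of depth $n+1$ meets $X_n$ in $\partial D$, and two such cells meet inside $X_n$. So $X_{n+1}$ is the pushout of $\coprod D\leftarrow\coprod\partial D\to X_n$, and $X=\bigcup X_n$. Thus every object of the completion is canonically glued from the objects of Corollary~\ref{cells}.
\end{remark}

\begin{example}[The fork]
Let $P=(1+1)^+$. There is one datum with $Y=1$. For $Y=2$, the choices $(Z,B)=(2,2),(2,1),(1,1)$ allow one, two and three pairs $(N,G)$ respectively. The only non-tight quotient is $1$. So $P$ has exactly eight equivalence relations, of which three are effective in $\IKp$.
\end{example}

\section{Finiteness properties of the K-topos}\label{sec:finite}

\begin{theorem}\label{finite}
Hom-sets in $\K\fn$ are finite, and there are finitely many isomorphism classes of objects of each size. In particular, a finite poset carries only finitely many equivalence relations.
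\end{theorem}
\begin{proof}
We show by induction on the cardinality of $Q$ that $X(Q)$ is finite for all finite $X$. If $Q$ is not rooted, it is a union of proper upsets. So let $Q=T^+$, and fix a cover $x:P_0\to X$.

A map $f:Q\to X$ lifts to $P_0$ after a tight cover $q^+$ of $Q$. The image of the lift is a principal upset $P$. Hence $fq^+=xu\bl$, where $u$ covers some $S\in\{\partial P,P\}$. Let $(y:S\to Y,G)$ be the invariant of $x|_P$ at $S$. If $qs=qt$, then
\[ x[u,us]\bl=f(q[1,s])^+=f(q[1,t])^+=x[u,ut]\bl, \]
so $yus=yut$ by \eqref{ker}. Therefore $yu=f_0q$ for some $f_0\in Y(T)$.

The triple $(P,S,f_0)$ determines $f$. Indeed, if $f'$ gives the same triple through $q',u'$, we may refine so that $q=q'$. Then $yu=yu'$, so $fq^+=f'q^+$. By induction there are finitely many triples. This proves the first claim.

The second claim follows by induction on size. A rooted object is determined by a cell datum on smaller objects. Any other non-zero finite object is the union of two proper subobjects, hence a pushout of smaller objects. In both cases the first claim leaves finitely many possibilities.
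\end{proof}

\begin{corollary}\label{ind}
The finitely presentable objects of $\K$ are the finite ones, and $\K\simeq\Ind(\K\fn)$.
\end{corollary}
\begin{proof}
Finite objects generate and are closed under finite colimits, so it suffices to show that a finite $Y$ is finitely presentable. Let $f:Y\to\varinjlim X_i$ be a map to a filtered colimit. For some cover $q$ of $Y$, the map $fq$ lifts to $f_i:Q\to X_i$. The kernels of the induced maps $f_j:Q\to X_j$ have directed union $\ker fq$. There are finitely many of them, so one contains $\ker q$, and that $f_j$ descends to $Y$. Given two lifts of $f$, their equalisers at later stages have directed union $Y$, so one of them is $Y$.
\end{proof}

\begin{remark}[Finiteness is not formal]
Among all locally finite Kripke frames, not necessarily transitive, the two-point cluster has infinitely many equivalence relations. The $n$-th relates two maps when they agree at the endpoint of every path of length $n$.
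\end{remark}

\section{Equivalence relations and one propositional quantifier}\label{sec:one}

Profinite Heyting algebras are monadic over $\Set$ (cf.~\cite{DBG1} for the modal case), and their forgetful functor is $\sub(-)$. On $\K$ this functor is not faithful. We show that one extra variable repairs this.

The subobject classifier is the Rieger--Nishimura ladder \cite[Sec.~4]{Ye}. We number its points by $\mathbb N$ so that $\up n=\{n\}\cup\{0,\dots,n-2\}$. For $L_n=\{0,\dots,n\}$ we then have
\[ L_n^+\cong\up(n+2),\qquad L_{n+1}=\up n\cup\up(n+1),\qquad n\notin\up(n+1). \]

For $f:X\to X'$ and $V\subseteq X\times\Omega$, let $f_!V$ be the image of $V$ under $f\times1$. Write $f\approx f'$ if $f_!=f'_!$. This can be tested on rooted $V$, and by adjointness it means $(f\times1)^{-1}=(f'\times1)^{-1}$. Call $X$ \emph{separated} if $\approx$ is equality on maps from finite posets to $X$.

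A \emph{marking} of $X$ of height $n$ is a finite $V\subseteq X\times\Omega$ whose projections have images $X$ and $L_n$. If $f:T\to X$ is a cover, every marking of $X$ is $f_!V$ for a marking $V$ of $T$: take a large finite subobject of its preimage. A marking $V$ of a poset $T$ is itself a poset, and it gives a subobject $V^+\subseteq T^+\times\up(n+2)$.

\begin{lemma}\label{cone}
Let $(y,G)$ be the invariant of $x:P\to X$ at $S$, let $u,v:T\to S$ be covers, and let $V$ be a marking of $T$. If $(xu\bl)_!V^+=(xv\bl)_!V^+$, then $(yv)_!V=(gyu)_!V$ for some $g\in G$.
\end{lemma}
\begin{proof}
Let $\pi:V\to T$ and $a:V\to L_n$ be the projections. Only the root of $V^+$ lies over $n+2$, so both maps $V^+\to X\times\Omega$ are tight covers of their common image. A common tight refinement gives covers $s,t$ of $V$ with $x(u\pi s)\bl=x(v\pi t)\bl$ and $as=at$. So $yv\pi t=gyu\pi s$ for some $g\in G$. Now take images in $Y\times\Omega$.
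\end{proof}

Call $V\subseteq X\times\Omega$ \emph{rigid} if $h_!V=V$ with $h\in\Aut X$ implies $h=1$.

\begin{lemma}\label{rigid}
Every non-zero finite object $X$ has rigid markings of all large heights.
\end{lemma}
\begin{proof}
We use induction on size. We first claim that, for each cell $D$ of $X$ and all large $n$, there is a rigid rooted $V_D\subseteq D\times\Omega$ with images $D$ and $\up n$. This is clear if $D\cong1$. Otherwise take a cover $x:P\to D$ of least cardinality, with invariant $(y,G)$ at $\partial P$. By induction there is a marking $V$ of $\partial P$ of height $n-2$ with $y_!V$ rigid. Put $V_D=x_!V^+$.

Suppose $h\in\Aut D$ fixes $V_D$. Choose covers $u,v:T\to\partial P$ with $xv\bl=hxu\bl$, and a marking $V'$ of $T$ with $u_!V'=V$. Lemma~\ref{normal} gives $yv=g'yu$ for an automorphism $g'$. Lemma~\ref{cone}, applied to $V'$, gives $g'_!y_!V=g_!y_!V$ with $g\in G$. Thus $g'=g$, so $xv\bl=xu\bl$ and $h=1$. This proves the claim.

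List the cells of $X$ as $D_1,\dots,D_k$ with $D_i\not\subseteq D_j$ for $i<j$. Then $D_k\cong1$. For $i<k$ choose $V_{D_i}$ with image $\up n_i$, where $n_1<\dots<n_{k-1}$. For large $n$, consider the marking
\[ \bigcup_{i<k}V_{D_i}\ \cup\ (D_k\times\up(n-1))\ \cup\ (D_k\times\up n). \]
The displayed rooted subobjects are pairwise incomparable and have distinct images in $\Omega$. So an automorphism of $X$ fixing the marking fixes each of them. It is then the identity on each $D_i$.
\end{proof}

\begin{lemma}\label{step}
Let $(y:S\to Y,G)$ be the invariant of $x$ at $S$, with $Y$ separated. If $u,v:T\to S$ are covers and $xu\bl\approx xv\bl$, then $xu\bl=xv\bl$.
\end{lemma}
\begin{proof}
We may assume $T\neq\emptyset$. Put $f=yu$ and $f'=yv$. By Lemma~\ref{cone}, $f'_!V$ lies in the $G$-orbit of $f_!V$ for every marking $V$ of $T$.

Suppose $fs=ft$ for $s,t:T'\to T$. Let $D\subseteq T'\times\Omega$ be rooted, with image $\up n$ in $\Omega$. Choose a finite $V_0\subseteq T\times\Omega$ with images $T$ and $\up(n+1)$. Then $V_1=V_0\cup s_!D$ and $V_2=V_1\cup t_!D$ are markings with $f_!V_1=f_!V_2$. Hence the finite objects $f'_!V_1\subseteq f'_!V_2$ are isomorphic, and so equal. The rooted object $(f't)_!D$ is not contained in $f'_!V_0$, because $n\notin\up(n+1)$. It is therefore contained in $(f's)_!D$, and by symmetry the two are equal. Thus $f's\approx f't$, and $f's=f't$.

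Exchanging $f$ and $f'$, we conclude that $\ker f=\ker f'$. So $f'=gf$ with $g\in\Aut Y$. Taking $V$ with $f_!V$ rigid shows $g\in G$.
\end{proof}

\begin{theorem}\label{onevar}
The object $\Omega^\Omega$ is a cogenerator of $\K$. The functor $\sub(-\times\Omega^k):\K\op\to\Set$ is monadic iff $k\geq1$.
\end{theorem}
\begin{proof}
The first claim says that all objects are separated. Maps related by $\approx$ have the same image, so an object is separated if its cells are. We treat rooted $X$ by induction on size. Take a cover $x:P\to X$ of least cardinality, and use the notation of the proof of Theorem~\ref{class}. The smaller objects $Y,Z,B$ are separated.

To see that $C$ is separated, it suffices to consider $u,v:Q\to P$ with $cu\approx cv$. Condition (1) for $R_1$ follows by pulling back $Z\times\Omega$. Condition (2) holds because $Z$ is separated. Condition (3) follows from Lemma~\ref{step}, applied to $c$ at $\partial P$. So $cu=cv$.

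Now let $xu\approx xv$ with $Q$ rooted. Either both maps land in $B$, and are equal, or $u,v$ are covers. In the second case Lemma~\ref{step} applies to $x$ at $P$, whose invariant is $(c,H)$, and gives $xu=xv$.

For $k\ge1$ the object $I=\Omega^{\Omega^k}$ is injective and contains $\Omega^\Omega$. So $\K(-,I)$ is a faithful right adjoint, and it is conservative since $\K$ is balanced. As in \cite{Pa}, it remains to see that it preserves reflexive coequalisers. A coreflexive pair $X\rightrightarrows X'$ consists of two monos whose intersection is their equaliser $X_0$. Every map $X_0\to I$ extends to $X$, and two extensions glue on the union and extend to $X'$. This is the required property.

For $k=0$, faithfulness would embed every object in a power of $\Omega$, hence put it in $\IKp$. This fails for five quotients of the fork.
\end{proof}

\begin{remark}[A normal form for equivalence relations]
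Let $E$ be an equivalence relation on $X\in\IKp$. Applying the theorem to $X/E$ gives
\[ E(x,x')=\bigwedge_{\varphi}\ \forall p\in\Omega.\ \bigl(\varphi(x,p)\leftrightarrow\varphi(x',p)\bigr), \]
where $\varphi$ ranges over the $E$-invariant subobjects of $X\times\Omega$. The quantifier is the profinite version of the right uniform interpolant studied in \cite{Ye}. Without the variable $p$, such meets define exactly the equivalence relations that are effective in $\IKp$.
\end{remark}

\section{The K-topos as a dual category of profinite algebras}\label{sec:variety}

The cogenerator $\Omega^\Omega$ has infinitely many global points. To obtain finite algebras we need a different one.

\subsection{An injective object with finite sets of sections}

For rooted $Y$, let $\overline Y$ be the pushout of $Y\leftarrow\partial Y\to1$, with base point $*$. The kernel of $Y\to\overline Y$ is the Rees congruence $\Delta\cup(\partial Y)^2$.

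\begin{lemma}\label{lift}
If some map from an upset of $P$ to $\overline Y$ does not factor through $*$, then $Y$ is covered by an upset of $P$.
\end{lemma}
\begin{proof}
Restrict to such a map $f:Q\to\overline Y$ on a principal upset. For some tight cover $q:Q'\to Q$, the map $fq$ lifts to a cover $u:Q'\to Y$. Observe the following.
\begin{itemize}
\item[$(\dagger)$] Any pair $s,t:T\to Q'$ in $\ker q$, with $T$ rooted, factors through a pair of covers $s',t':T'\to Q'$ in $\ker q$, with $T'$ rooted.
\end{itemize}
Indeed, take $s'=[1,s]\bl$ and $t'=[1,t]\bl$. The covers $us',ut'$ agree in $\overline Y$ and do not land in $\partial Y$, so they are equal. Hence $us=ut$, and $u$ descends to $Q$.
\end{proof}

\begin{lemma}\label{W}
There is an injective object $W$ with a global point $*$ such that:
\begin{enumerate}
\item each $W(P)$ is finite, $\Omega$ is a retract of $W$, and each $\overline Y$ embeds in $W$;
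\item the cells $D$ of $W^3$ have pairwise distinct \emph{names} $\nu_D:\mathbb N\to\{0,1\}$, where $\nu_D$ has period dividing the number $\ell(D)$ of maps $D\to W$ equal to $*$ on $\partial D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The partial map classifier of $\overline Y$ is injective. Its sections over $P$ are the maps $f:U\to\overline Y$ on upsets $U\subseteq P$. Extending $f$ by $*$ on the Heyting implication $U\Rightarrow f^{-1}(*)$ defines a natural idempotent on it. The image $I_Y$ of this idempotent is injective and contains $\overline Y$. The set $I_Y(P)$ is finite by Theorem~\ref{finite}. By Lemma~\ref{lift}, it is a singleton if $P$ has fewer than $\|Y\|$ points.

For a non-decreasing sequence $n(s)$ of positive integers, put
\[ W=\Omega\times\prod_Y I_Y^{\,n(\|Y\|)}, \]
where $Y$ ranges over isomorphism classes of rooted objects, and point $\Omega$ by $\top$. Then (1) holds. The number of cells of $W^3$ of size at most $s$ is bounded by the number of sections of $W^3$ over the posets with at most $s$ points. This is at most $\kappa_s^{n(s)}$, for a constant $\kappa_s$ independent of the sequence $n$.

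If $\|D\|=s$, then $\ell(D)\ge2^{n(s)}$, since in each factor $I_D$ we may choose either $*$ or $D\to\overline D$. So at least $2^{2^{n(s)}}$ names are available for $D$. Choose the sequence $n$ so that $2^{2^{n(s)}}\ge\kappa_s^{n(s)}$ for all $s$, and assign distinct names in order of size.
\end{proof}

\subsection{A finite signature}

Put $M(X)=\K(X,W)$, which is a finite set when $X$ is finite. Maps $W^k\to W$ give operations on all the sets $M(X)$. We regard $\sub X$ as a subset of $M(X)$, and extend operations with arguments in $\Omega$ to $W$ by the retraction. Our signature contains:
\begin{itemize}
\item the constant $*$, the Heyting operations, and equality $e:W^2\to\Omega$;
\item a map $r:\Omega\times W\to W$ such that $r(\top,f)=f$, and $r(U,f)$ depends only on $U$ and $f|_U$;
\item three maps $\delta,\sigma,\beta:W^3\times\Omega\times W\to W$.
\end{itemize}
To obtain $r$, send $(U,f)$ to the partial map $f|_U$, and retract the partial map classifier of $W$ onto the injective object $W$.

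We specify $\delta,\sigma,\beta$ with the projections of $W^3$ as their first three arguments, which we suppress. For each cell $D$ of $W^3$, fix a permutation $\pi_D$ of $M(D)$ whose cycles are the fibres of $M(D)\to M(\partial D)$. Let $U\subseteq W^3$ and $f\in M(W^3)$. Call a cell $D$ \emph{new} for $U$ if $D\cap U=\partial D$. Distinct new cells meet inside $U$. We require:
\begin{itemize}
\item $\delta(U,f)=\delta U$ is the union of $U$ and all new cells;
\item $\sigma(U,f)$ equals $f$ on $U$, and equals $\pi_D(f|_D)$ on each new cell $D$;
\item $\beta(U,f)$ is a subobject whose intersection with $\delta U$ is the union of $U$ and those new cells $D$ such that $f|_D=\pi_D^i(*)$ for some $i$ with $\nu_D(i)=1$.
\end{itemize}
Each prescribed value on a cell $D$ depends only on $D$, $U\cap D$ and $f|_D$. Thus, as $U$ and $f$ vary, the prescriptions define maps on subobjects of the graphs of $(U,f)$ in $W^3\times\Omega\times W$, and these maps agree on intersections. They glue, and extend to the whole product because $W$ and $\Omega$ are injective.

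Let $F_n\subseteq M(W^n)$ be the subalgebra generated by the projections. Below we use that a Heyting subalgebra of the upsets of a finite poset is the whole algebra if it separates points. This holds because a bijective open map is an isomorphism.

\begin{lemma}\label{ternary}
For finite $X\subseteq W^3$, the restriction $F_3\to M(X)$ is surjective.
\end{lemma}
\begin{proof}
The union $U_n=\delta^n0$ of the cells of depth at most $n$ lies in $F_3$. Fix $n$, and put $f_0=*$ and $f_{i+1}=\sigma(U_n,f_i)$. A cell $D$ of depth $n+1$ has $f_i|_D=\pi_D^i(*)$, so it lies in $\beta(U_n,f_i)$ iff $\nu_D(i)=1$. Hence the subobjects in $F_3$ separate cells, and their restrictions give all of $\sub X$.

Now use induction on the number of cells of $X\ne0$. Write $X=X'\cup D$, where $X'$ is a maximal proper subobject and $D$ is the remaining cell. Choose $U\in F_3$ with $U\cap X=X'$. Given $g\in M(X)$, choose $f\in F_3$ agreeing with $g$ on $X'$. Iterating $\sigma(U,-)$ on $f$ keeps its value on $X'$ and runs through all extensions to $D$, so it reaches $g$.
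\end{proof}

\begin{lemma}\label{SW}
If $X$ is finite, then a jointly monic subalgebra $A\subseteq M(X)$ equals $M(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{ternary}, $A$ contains every $f\in M(X)$ whose kernel contains the kernel of a triple from $A$. By induction on the number of cells, $A\to M(X')$ is surjective for each proper subobject $X'$. We may assume $X\ne0$.

We first show $\sub X\subseteq A$. Otherwise there are cells $D\not\subseteq D'$ that lie in the same subobjects from $A$. Since $D'$ is proper, there are $a_0\in A$ and a subobject $U\in A$ with
\[ \ker(a_0|_{D'})=\Delta\cup(\partial D')^2,\qquad U\cap D'=\partial D'. \]
For $a\in A$ put $\tau_a=(a_0,U,a):X\to W^3$. The subobject $\tau_a^{-1}\tau_a(D')$ lies in $A$, so it contains $D$. As $A$ is finite, there are a rooted cover $x:Q\to D$ and maps $x_a:Q\to D'$ with $\tau_ax=\tau_ax_a$ for all $a\in A$. Since $D\not\subseteq U$, no $x_a$ lands in $\partial D'$. Since all $a_0x_a$ are equal, all $x_a$ are the same map $x'$. Joint monicity gives $x=x'$, contradicting $D\not\subseteq D'$.

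Write $X=X'\cup D$ with $X'$ maximal proper and $D$ the remaining cell. Let $E$ be an equivalence relation under which $X'$ is saturated. Then $E\cup X'^2$ is the kernel of a map $X\to\overline Y\subseteq W$, where $Y$ is the image of $D$ in $X/E$. If $E$ is the kernel of a pair from $A$, this map lies in $A$. Apply this first to the pairs $(a,X')$ with $a\in A$, and then repeatedly to pairs of the resulting maps. We obtain $c\in A$ with
\[ \ker c=\bigcap_{a\in A}\bigl(\ker(a,X')\cup X'^2\bigr)=\Delta\cup X'^2. \]
Given $f\in M(X)$, choose $a\in A$ agreeing with $f$ on $X'$. Then $\ker(a,c)\subseteq\ker f$, so $f\in A$.
\end{proof}

\subsection{The duality}

Let $\mathbb V$ be the variety generated by the algebras $M(X)$ with $X$ finite. The proof that it has no other finite members follows the usual argument with Jankov's characteristic formulas.

\begin{theorem}\label{main}
The functor $M:\K\fn\op\to\mathbb V\fn$ is an equivalence. Hence $\K\op\simeq\Pro(\mathbb V\fn)$, and the coexact completion of $\Pro(\HA\fn)$ is induced by the full embedding $\HA\fn\simeq\Kp\op\to\mathbb V\fn$.
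\end{theorem}
\begin{proof}
Finite objects generate $\K$, so $F_n$ is the free $\mathbb V$-algebra on $n$ generators. By Lemma~\ref{SW}, $F_n\to M(X)$ is surjective for every finite $X\subseteq W^n$.

Let $\theta$ be a congruence of finite index on $F_n$. As the signature is finite, $\theta$ is generated by finitely many pairs $(s_i,t_i)$. Put $U=\bigwedge_i e(s_i,t_i)\in F_n$, so that $U\mathrel\theta\top$. The kernel of $F_n\to M(U)$ contains $\theta$. Conversely, if $f|_U=g|_U$, then
\[ f\mathrel\theta r(U,f)=r(U,g)\mathrel\theta g. \]
So this kernel is $\theta$. For every finite $X\subseteq U$, the algebra $M(X)\supseteq\sub X$ is a quotient of $F_n/\theta$. This bounds the number of cells of $U$. Thus $U$ is finite and $F_n/\theta\cong M(U)$, so $M$ is essentially surjective.

Every finite $X$ embeds in some $W^n$. For this write $X=X'\cup D$ as before, extend an embedding of $X'$ to $X$ by injectivity, and add the coordinate $X\to\overline D\subseteq W$. So $M$ is faithful.

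For fullness, let $X\subseteq W^n$ be finite and let $h:M(X)\to M(Y)$ be a homomorphism. The images of the projections define $f:Y\to W^n$ with $h(t|_X)=tf$ for all $t\in F_n$. Let $\theta$ be the kernel of $F_n\to M(X)$, with $U$ as above. Then $X\subseteq U$, and $M(U)\to M(X)$ is bijective. The subobjects $X$ and $U$ of $U$ have the same restriction to $X$, so $X=U$. Since $Uf=h(\top)=\top$, the map $f$ lands in $X$, and $h=M(f)$.

The remaining claims follow from Corollary~\ref{ind} and the fact that the ex/reg-completion $\IKp\to\K$ preserves filtered colimits.
\end{proof}

\section{Other varieties of Heyting algebras}\label{sec:others}

Let $\mathbb H$ be a variety of Heyting algebras, which we may assume non-trivial. Let $\mathcal C$ be the class of posets dual to its finite members. Then $\Pro(\mathbb H\fn)\op$ is the category of image finite posets whose principal upsets lie in $\mathcal C$. As for every transitive modal logic, its monos are regular, so its subobjects are upsets \cite{DBG2,DB}.

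Assume that this category is regular. Then surjections are stable under pullback, so covers in $\mathcal C$ have common refinements in $\mathcal C$. The next lemma is the part of Maksimova's classification \cite{Ma} that we need; see \cite{DB} for the profinite setting. We include a proof using only finite posets.

\begin{lemma}\label{maks}
Either all members of $\mathcal C$ have depth at most two, or its rooted members are exactly the chains, the rooted posets with a top, or all rooted posets.
\end{lemma}
\begin{proof}
Let $\Sigma_n$ be the $n$-element chain and $n^+$ the fork with $n$ maximal points. Outside the first case, $\Sigma_3\in\mathcal C$.

If $P\in\mathcal C$ is rooted, then $P^+\in\mathcal C$. For $P\ne1$, take a common refinement of the tight cover $P\to\Sigma_2$ and the non-tight cover $\Sigma_3\to\Sigma_2$. It covers $P^+$: send the preimage of the root of $\Sigma_3$ to the new root, and use the map to $P$ elsewhere.

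Suppose $n^+\in\mathcal C$, and let $P_1,\dots,P_n\in\mathcal C$ be rooted. A common tight refinement of $n^+$ and $P_i^+$ over $\Sigma_2$ has the form $(T_1+\dots+T_n)^+$, with non-empty summands, one of which covers $P_i$. So $(P_i+(n-1))^+\in\mathcal C$. Map this poset tightly onto $n^+$, with $P_i$ over the $i$-th maximal point. A common tight refinement of these $n$ maps shows $(P_1+\dots+P_n)^+\in\mathcal C$.

If $n^+\in\mathcal C$ with $n\ge2$, it follows that $(n^++1)^+\in\mathcal C$. This poset has $n$ tight maps onto $n^{++}$, sending the extra point to the different maximal points. In a common tight refinement $T^+$, the preimages of the extra point are $n$ disjoint non-empty summands that do not exhaust $T$. So $(n+1)^+\in\mathcal C$. Therefore, if $2^+\in\mathcal C$, then $\mathcal C$ contains all finite trees, hence all finite posets.

If $2^+\notin\mathcal C$, every rooted member has a top. Otherwise a point maximal among those below two maximal points would generate an upset covering $2^+$. Let $\mathcal C'$ consist of the posets that lie in $\mathcal C$ after adding a new top. It is closed under sums, upsets and open images, has common refinements, and contains $\Sigma_3$. By what we have shown, either $\mathcal C'$ contains everything or its rooted members have tops. The first alternative gives all rooted posets with a top. In the second, removing the top from a rooted $P\in\mathcal C$ other than $1$ leaves an open image of $P$, so $P$ is a chain by induction.
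\end{proof}

\begin{theorem}\label{others}
Whenever $\Pro(\mathbb H\fn)\op$ is regular, its ex/reg-completion is a Grothendieck topos dual to $\Pro(\mathbb V'_{\mathrm f})$, for some variety $\mathbb V'$ in a finite signature.
\end{theorem}
\begin{proof}
Disjoint unions of posets and of their equivalence relations give disjoint stable coproducts in the completion, and $\mathcal C$ generates it. So it is a topos by Giraud's theorem. Define finite and rooted objects using covers from $\mathcal C$. The proofs of Corollary~\ref{ind} and Section~\ref{sec:variety} then apply unchanged, once we have the conclusions of Theorem~\ref{finite} and property $(\dagger)$.

For the former it suffices that each $P\in\mathcal C$ has finitely many equivalence relations, since a map $f:X\to Y$ is determined by the kernel of $[f,1]:X+Y\to Y$. We check the first three cases of Lemma~\ref{maks}, the fourth being $\K$ itself.

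For depth at most two and for chains, $\mathbb H\fn$ generates a locally finite variety. So $P\times P$ is finite and has finitely many subobjects. Consider $(\dagger)$. In depth at most two, if $s,t$ are not covers, tightness of $q$ makes both constant at maximal points. The pair then factors through the identity of $Q'$ and the permutation exchanging these points. For chains, $(s,t)$ is a descending path of pairs inside the blocks $q^{-1}(p)\times q^{-1}(p)$, each step lowering each coordinate by at most one. It can be continued inside these blocks down to the pair of roots.

In the remaining case, each point lies below a unique maximal point. This property is preserved by finite products in $\IKp$, since maximal points are global points. So the equivalence relations on $P$ are the same as in $\IKp$, and Theorem~\ref{finite} applies. For $(\dagger)$, take the image in $Q'\times Q'$ of the pair used in Lemma~\ref{lift}.
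\end{proof}

\end{document}
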